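# A short, self-contained proof that Spanning Tree Congestion is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis, Mitsou, Nemery, Otachi, Vasilakis and Vaz proved that Spanning Tree Congestion is W[1]-hard parameterized by the vertex-deletion distance to a disjoint union of graphs from almost any fixed class. In particular, it is W[1]-hard parameterized by treewidth. Their proof rests on the W[1]-hardness of Unary Bin Packing and on an equivalence between weighted and unweighted congestion. We prove the full theorem without either result, by two short lemmas that reduce directly from Independent Set. The first lemma rests on one congruence and the second on one count of a cut.

## 1. Introduction

All graphs are simple and unweighted. For $S\subseteq V(G)$, let $d_G(S)$ be the number of edges with exactly one end in $S$. If $T$ is a spanning tree of $G$, the *congestion* of an edge $e$ of $T$ is $d_G(S)$, where $S$ is the vertex set of either component of $T-e$. We write $\operatorname{stc}(G)$ for the least $K$ such that $G$ has a spanning tree whose edges all have congestion at most $K$. Given a connected graph $G$ and an integer $K$, **Spanning Tree Congestion** asks whether $\operatorname{stc}(G)\le K$.

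We give a new proof of the main theorem of Lampis et al. [1, Theorem 1] and its two corollaries.

> **Theorem.** Let $\mathcal C$ be a graph class that contains, for every $p\ge1$, a connected $p$-vertex graph that can be generated in time $p^{O(1)}$. Then Spanning Tree Congestion is W[1]-hard parameterized by the vertex-deletion distance to a disjoint union of graphs in $\mathcal C$.
>
> It is also W[1]-hard parameterized by tree-depth plus feedback vertex number (hence by treewidth), and by twin-cover number.

### Previous work

The proof in [1] has three layers.

1. Unary Bin Packing is W[1]-hard parameterized by the number of bins. This theorem of Jansen, Kratsch, Marx and Schlotter [2] is the deepest ingredient. Its proof reduces from Subgraph Isomorphism through a vector packing problem, using non-averaging sets.
2. Unary Bin Packing reduces to an edge-weighted version of Spanning Tree Congestion [1]. Soundness takes three arguments: the heavy edges are forced into the tree, a global double count of detours shows that no item is split, and a further cut computation bounds the loads of the bins.
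3. Replacing weighted edges by parallel paths preserves spanning tree congestion. This is a result of Bodlaender, Fomin, Golovach, Otachi and van Leeuwen [3].

Bringmann, Dürr and Węgrzycki [4] have since proved a tight lower bound for Bin Packing under the Exponential Time Hypothesis (ETH). They reduce from 3-SAT, using sparsification and reusable "communication channels" between bins. The preprint [5] adapts the reduction of [1] to a generalized bin packing problem, and obtains XNLP-completeness for pathwidth and XALP-completeness for treewidth. For the Theorem as stated, the proof in [1] is the simplest earlier one that I know.

### What is new

The only outside fact in our proof is that Independent Set is W[1]-hard parameterized by the solution size [7].

* **Lemma 1 replaces the first layer.** It names the vertices of a graph by consecutive large integers and gives the edge $\{a,b\}$ the size $a^2b^2$. One congruence then turns independent sets into packings. To my knowledge this encoding is new.
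* **Lemma 2 replaces the second and third layers.** Its graph has the shape of the one in [1], but the analysis is different. We delete the root from the tree and apply one inequality to each remaining piece. This needs no edge weights, no forced tree edges and no double count.

The two simplifications are independent. A reader who takes [2] for granted, as [1] does, needs only Lemma 2 (see Remark 1).

Several ideas are borrowed. Viewing an independent set as a packing of sets of incident edges goes back to Karp [9]. The use of a product of squares resembles the standard proof that cyclic polytopes are neighbourly [10]. Kolman and Tiwary [6] also view the pieces of a tree around a root as a multiway cut, and they use a similar cut count to prove hardness of Min-Max Connected Multiway Cut.

## 2. From graphs to numbers

Let $\Gamma=(V,E)$ be a graph with $n$ vertices. Call the elements of $V\cup E$ *items*. For $v\in V$, let $E_v$ be the set of edges at $v$, and put $A_v=\{v\}\cup E_v$. When the items have sizes $s(x)$, we write $s(A)=\sum_{x\in A}s(x)$.

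**Lemma 1.** *In polynomial time one can compute positive integer sizes for the items and an integer $L=O(n^{26})$ such that the sets of items of total size $L$ are exactly the sets $A_v$. The total size $N$ of all items satisfies $(n-1)L<N\le nL$.*

*Proof.* Name the vertices by the integers $n^6+1,\dots,n^6+n$, and define
$$
s(\{a,b\})=a^2b^2\ \text{ for }\{a,b\}\in E,\qquad L=2s(E)+1,\qquad s(v)=L-s(E_v)\ \text{ for } v\in V.
$$
Since $s(E)\le n^2(2n^6)^4$, we have $L=O(n^{26})$. Each edge lies in two of the sets $E_v$, so $N=nL-s(E)$, which gives the bounds on $N$. By definition, $s(A_v)=L$.

Conversely, suppose $s(A)=L$. All the edges together have size less than $L/2$, and each vertex has size more than $L/2$. So $A$ consists of exactly one vertex $v$ and a set $F$ of edges with $s(F)=s(E_v)$. The size of every edge in $E_v$ is divisible by $v$, and hence
$$
0\;\equiv\;s(F)\;\equiv\;\sum_{\{a,b\}\in F}(a-v)^2(b-v)^2 \pmod v .
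$$
The last sum has at most $n^2$ terms, each between $0$ and $n^4$. It is therefore smaller than $v$, so it equals $0$. Every term then vanishes, which says that $F\subseteq E_v$. As sizes are positive and $s(F)=s(E_v)$, we get $F=E_v$. ∎

## 3. From numbers to spanning trees

Let $H$ be a graph with $N\ge1$ vertices. Let $t\ge3$, and let $B_1,\dots,B_t$ be nonnegative integers with sum $N$. Put
$$
K=2tN,\qquad W_j=K-N-(t-2)B_j .
$$
Since $B_j\le N$, we have $W_j>K/2$. Build a graph $G$ from $H$ as follows.

* Add *hubs* $h_1,\dots,h_t$, each adjacent to every vertex of $H$.
* Add a *root* $r$, and join it to each $h_j$ by $W_j$ paths, called *spokes*. One spoke is the edge $rh_j$. Each of the others has length two and its own new midpoint.

**Lemma 2.** *We have $\operatorname{stc}(G)\le K$ if and only if $V(H)$ can be partitioned into sets $X_1,\dots,X_t$ with $|X_j|=B_j$ and $d_H(X_j)=0$ for all $j$.*

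*Proof.* Let $S\subseteq V(G)\setminus\{r\}$ contain exactly one hub $h_j$, and let $X=S\cap V(H)$. The edges leaving $S$ include one on each spoke of $h_j$, those from $h_j$ to $V(H)\setminus X$, those from $X$ to the other hubs, and those of $H$ that leave $X$. Thus
$$
\begin{aligned}
d_G(S)&\ \ge\ W_j+(N-|X|)+(t-1)|X|+d_H(X)\\
&\ =\ K+(t-2)\bigl(|X|-B_j\bigr)+d_H(X),
\end{aligned}\tag{1}
$$
with equality when $S=\{h_j\}\cup X$.

Suppose the partition exists. Form a spanning tree from all edges at $r$ and, for each $j$, all edges from $h_j$ to $X_j$. The edge $rh_j$ has congestion $K$, by the equality case of (1). Every other tree edge cuts off a single midpoint or a single vertex of $H$, whose degree is at most $N+t\le K$.

Conversely, let $T$ be a spanning tree with all congestions at most $K$. Each component $S$ of $T-r$ is cut off by one edge of $T$, so $d_G(S)\le K$. No component contains two hubs, because more than $K$ spokes would leave it. Every component that meets $H$ contains a hub, because the hubs separate $H$ from $r$.

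So if $X_j$ is the set of vertices of $H$ in the component of $h_j$, then $X_1,\dots,X_t$ partition $V(H)$, and (1) gives
$$
(t-2)\bigl(|X_j|-B_j\bigr)+d_H(X_j)\le0\qquad\text{for all } j. \tag{2}
$$
Hence $|X_j|\le B_j$ for all $j$. Both sides sum to $N$, so $|X_j|=B_j$. Now (2) gives $d_H(X_j)=0$. ∎

## 4. Proof of the Theorem

Let $(\Gamma,k)$ be an instance of Independent Set with $n$ vertices. We may assume $2\le k<n$, as the other cases are trivial. Take $s$, $L$ and $N$ from Lemma 1. For each item $x$, generate a connected graph in $\mathcal C$ with $s(x)$ vertices, and let $H$ be the disjoint union of these graphs. Build $(G,K)$ as in Section 3, with
$$
t=k+1,\qquad B_1=\dots=B_k=L,\qquad B_{k+1}=N-kL>0 .
$$
Since $N=O(n^{27})$ and $t\le n$, this takes polynomial time.

**Correctness.** The sets $X$ with $d_H(X)=0$ are the unions of components of $H$, so they correspond to sets of items. By Lemma 2, $\operatorname{stc}(G)\le K$ if and only if there are $k$ pairwise disjoint sets of items, each of total size $L$; the leftover items form the last part. By Lemma 1, this means that $k$ of the sets $A_v$ are pairwise disjoint. Finally, $A_u$ and $A_v$ are disjoint exactly when $u$ and $v$ are distinct and nonadjacent. So $\operatorname{stc}(G)\le K$ if and only if $\Gamma$ has an independent set of size $k$.

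**The parameters.** Let $Z$ consist of the root and the hubs, so $|Z|=k+2$. The graph $G-Z$ is $H$ together with isolated vertices, and the one-vertex graph lies in $\mathcal C$ (take $p=1$). Thus the deletion distance is at most $k+2$, which proves the first statement.

If $\mathcal C$ is the class of stars, then $G-Z$ is a star forest. So $G$ has feedback vertex number at most $k+2$, treewidth at most $k+3$ and tree-depth at most $k+4$.

If $\mathcal C$ is the class of complete graphs, then each component of $G-Z$ is a clique whose vertices have the same neighbours in $Z$. This says that $Z$ is a twin cover, so the twin-cover number is at most $k+2$. ∎

## 5. Remarks

None of these remarks is used in the proof above.

**Remark 1 (starting from bin packing).** The reduction in [1] starts from unary integers $a_1,\dots,a_m$ with sum $tB$, where $t\ge3$, to be split into $t$ groups of sum $B$. Let $H$ have components from $\mathcal C$ of orders $a_1,\dots,a_m$, and put every $B_j=B$. Then Lemma 2 alone is the entire correctness proof, already for unweighted graphs.

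**Remark 2 (Unary Bin Packing).** Lemma 1 also gives a short proof of the W[1]-hardness theorem of [2]. Assume $k\le n-3$, since otherwise brute force takes polynomial time. Put $B=N-kL$, so that $B>2L$, and add $k$ new items of size $B-L>B/2$. The total size is now $(k+1)B$.

A packing into $k+1$ bins of capacity $B$ must fill every bin and put the new items in different bins. Each new item leaves room exactly $L$. So a packing exists if and only if there are $k$ disjoint sets of old items, each of size $L$. By Lemma 1, this holds if and only if $\Gamma$ has an independent set of size $k$.

**Remark 3 (ETH).** Under ETH, Independent Set has no $f(k)\,n^{o(k)}$-time algorithm for any computable $f$ [8]. Our reduction runs in polynomial time and keeps each parameter $q$ in the Theorem linear in $k$. So under ETH, Spanning Tree Congestion has no $f(q)\,|V(G)|^{o(q)}$-time algorithm. For treewidth, this matches the $|V(G)|^{O(q)}$-time algorithm of [1]. The same lower bound can also be obtained by combining [1] with [4].
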